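\documentclass[11pt]{article}
\usepackage[margin=3.6cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title{A short proof that the ABC flow with $A=B=C=1$\\ has periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Xin, Yu, and Zlato\v{s} showed that the Arnold-Beltrami-Childress (ABC) flow with $A=B=C=1$ has, for each coordinate direction, an orbit that repeats itself after a translation by $2\pi$ in that direction. We give a short proof which uses only basic ODE theory, the intermediate value theorem, and the inequality $\sin s\le s$. The same argument gives such an orbit in the $x$ direction whenever $A,B,C>0$ and $B^2\le 2AC$.
\end{abstract}

\section{Introduction}
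The Arnold-Beltrami-Childress (ABC) flows \cite{Ar,Ch} are the steady Euler flows
\[
V(x,y,z)=(A\sin z+C\cos y,\ B\sin x+A\cos z,\ C\sin y+B\cos x).
\]
Their streamlines, which solve $\dot X=V(X)$, are a standard example of coexisting regular and chaotic motion \cite{Do}. We are mainly concerned with the 1-1-1 ABC flow, for which $A=B=C=1$. It is far from the integrable cases $ABC=0$, near which periodic orbits have been found by contraction mapping and by averaging (see, e.g., \cite{MXYZ,SL}). Xin, Yu, and Zlato\v{s} \cite{XYZ} proved the following result about it, and the purpose of this note is to give a simpler proof.

\begin{theo}\label{main}
For $A=B=C=1$, the system $\dot X=V(X)$ has a solution $X=(x,y,z)$ such that, for some $t_0>0$,
\[
X(t+t_0)=X(t)+(2\pi,0,0)\qquad\text{for all } t\in\R.
\]
Its cyclic permutations $Y=(z,x,y)$ and $Z=(y,z,x)$ solve the same system, with $Y(t+t_0)=Y(t)+(0,2\pi,0)$ and $Z(t+t_0)=Z(t)+(0,0,2\pi)$.
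\end{theo}

The proof in \cite{XYZ} shoots from one symmetry line of the flow to another, and then extends the resulting arc by reflections. Most of its work goes into finding the arc. Orbits are followed until they leave a triangular prism. Three of the faces must be ruled out, one of them by an estimate with three cases. A further comparison lemma treats the lowest orbit, and transversality is needed to make the exit point continuous. Later, Kao, Liu, and Xin \cite{KLX} carried out the shooting numerically, and Breden and Lessard \cite{BL} gave computer-assisted existence proofs for spiral orbits of ABC flows. We do not know of another proof by hand.

We keep the plan of \cite{XYZ} and its reflection step, which is classical for reversible systems \cite{LR}, but we find the arc differently. We write it as a graph over the $x$-axis, as is done near the integrable case in \cite{MXYZ}, and truncate the equations, as is usual in the method of lower and upper solutions \cite{DH}. The new observation is that the forcing terms $\cos x$ and $\sin x$ can themselves serve as the barriers. The shooting then takes place on a fixed interval, and there are no exit times or cases to consider.

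\medskip

{\it Remarks.} The proof yields two additions, which are verified at the end of Section 2.

1. The orbit we construct has $\pi\le t_0\le\frac{4\pi}3$. (The numerical value in \cite{KLX} is about $3.235$.)

2. For any $A,B,C>0$ with $B^2\le 2AC$, there are $t_0>0$ and a solution with $X(t+t_0)=X(t)+(2\pi,0,0)$. By cyclic symmetry, the same holds in the $y$ direction if $C^2\le 2AB$, and in the $z$ direction if $A^2\le 2BC$. Every positive triple meets at least one of these conditions. They give explicit ranges for orbits obtained in \cite{XYZ} for parameters close to $1$, and in \cite{MXYZ} (the spiral orbits) for one small parameter.

\medskip

\noindent{\bf Application to flame speeds.} The motivation in \cite{XYZ} was the G-equation $G_t+KV\cdot\nabla G+s_l|\nabla G|=0$ of turbulent combustion, where $s_l>0$. Let $s_T(p,K)$ be its front speed in a unit direction $p$. For smooth, periodic, incompressible $V$, Xin and Yu \cite{XY} proved that
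\[
\lim_{K\to\infty}\frac{s_T(p,K)}K=\max_{\dot\xi=V(\xi)}\ \limsup_{t\to\infty}\frac{p\cdot\xi(t)}t .
\]
For an ABC flow, $\xi(-t)-(\pi,\pi,\pi)$ is an orbit whenever $\xi(t)$ is. So Theorem \ref{main} gives orbits with mean speed $2\pi/t_0$ in all six coordinate directions, and Remark 1 makes the linear growth found in \cite{XYZ} explicit.

\begin{cor}
For the 1-1-1 ABC flow and every unit vector $p\in\R^3$,
\[
\lim_{K\to\infty}\frac{s_T(p,K)}K\ge\frac32\max_i|p_i|.
\]
\end{cor}

\section{Proof of Theorem \ref{main}}
In Step 1 we find an arc of an orbit joining the line $\{x=0,\ z=\frac\pi2\}$ to the line $\{x=\frac\pi2,\ y=0\}$. In Step 2 we reflect it across these lines.

\medskip

\noindent{\bf Step 1:} We look for the arc in the form
\[
\gamma(x)=\left(x,\ -u(x),\ \tfrac\pi2+v(x)\right),\qquad 0\le x\le\tfrac\pi2,
\]
with $v(0)=u(\frac\pi2)=0$. Note that
\begin{equation}\label{field}
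V(\gamma)=(\cos u+\cos v,\ \sin x-\sin v,\ \cos x-\sin u).
\end{equation}
For $x\in[0,\frac\pi2]$ and $u,v\in\R$, let $\bar u$ be the point of $[0,\cos x]$ nearest to $u$, and let $\bar v$ be the point of $[0,\sin x]$ nearest to $v$. Consider the initial value problem
\begin{equation}\label{ode}
u'=-\frac{\sin x-\sin\bar v}{\cos\bar u+\cos\bar v},\qquad
v'=\frac{\cos x-\sin\bar u}{\cos\bar u+\cos\bar v},\qquad
u(0)=a,\quad v(0)=0.
\end{equation}
The denominators are at least $1$, because $\bar u,\bar v\in[0,1]\subset[0,\frac\pi3]$. Hence the right-hand sides are continuous and uniformly Lipschitz in $(u,v)$, so the solution exists on $[0,\frac\pi2]$ and depends continuously on $a$. Since $0\le\sin\bar v\le\bar v\le\sin x$ and $0\le\sin\bar u\le\bar u\le\cos x$, it satisfies
\begin{equation}\label{slopes}
-\sin x\le u'\le0,\qquad 0\le v'\le\cos x.
\end{equation}
In particular, $a-1\le u(\frac\pi2)\le a$. By the intermediate value theorem, we can fix $a\in[0,1]$ such that $u(\frac\pi2)=0$. Integrating the bounds \eqref{slopes} for $u'$ over $[x,\frac\pi2]$, and those for $v'$ over $[0,x]$, we get
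\begin{equation}\label{bounds}
0\le u(x)\le\cos x,\qquad 0\le v(x)\le\sin x.
\end{equation}
That is, $\bar u=u$ and $\bar v=v$ along this solution. Now \eqref{field} and \eqref{ode} show that $V(\gamma)=h\gamma'$, where $h=\cos u+\cos v\ge1$. Therefore the solution $X:\R\to\R^3$ of $\dot X=V(X)$ with $X(0)=\gamma(0)$ runs along $\gamma$, and it arrives at $\gamma(\frac\pi2)$ at time $\tau=\int_0^{\pi/2}dx/h(x)>0$.

\medskip

\noindent{\bf Step 2:} As in \cite{XYZ}, we use the reflections
\[
P(x,y,z)=(-x,\ y,\ \pi-z),\qquad Q(x,y,z)=(\pi-x,\ -y,\ z).
\]
We have $V\circ P=(V_1,-V_2,V_3)$ and $V\circ Q=(V_1,V_2,-V_3)$, so $P(X(-t))$ and $Q(X(2\tau-t))$ are again solutions. Since $P$ fixes $X(0)=\gamma(0)$ and $Q$ fixes $X(\tau)=\gamma(\frac\pi2)$, both equal $X(t)$ by uniqueness. Writing $X=(x,y,z)$, we obtain
\[
X(t+2\tau)=Q(X(-t))=Q(P(X(t)))=(x(t)+\pi,\ -y(t),\ \pi-z(t)).
\]
Applying this twice gives $X(t+4\tau)=X(t)+(2\pi,0,0)$ for all $t\in\R$. The claims about $Y$ and $Z$ follow because $V$ commutes with cyclic permutations of the coordinates. This proves the theorem, with $t_0=4\tau$. \qed

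\medskip

\noindent{\it Verification of the remarks.} 1. By \eqref{bounds}, we have $2\ge h\ge 2-\frac12(u^2+v^2)\ge\frac32$. Hence $\pi\le4\tau\le\frac{4\pi}3$.

2. Let $M=\max\{A,C\}$ and $\lambda=B/M$, so that $\lambda\le\sqrt2$. Define $\bar u,\bar v$ using the intervals $[0,\lambda\cos x]$ and $[0,\lambda\sin x]$, and replace the equations in \eqref{ode} by
\[
u'=-\frac{B\sin x-A\sin\bar v}{C\cos\bar u+A\cos\bar v},\qquad
v'=\frac{B\cos x-C\sin\bar u}{C\cos\bar u+A\cos\bar v}.
\]
The numerators lie in $[0,B\sin x]$ and $[0,B\cos x]$, respectively. Since $\bar u^2+\bar v^2\le\lambda^2$ and $B^2\le 2AC$, the denominators are at least
\[
A+C-\frac{M\lambda^2}2\ \ge\ A+C-\frac{AC}M\ =\ M.
\]
Thus \eqref{slopes} holds with $\lambda\sin x$ and $\lambda\cos x$ in place of $\sin x$ and $\cos x$. Step 1 goes through with $a\in[0,\lambda]$ and $h=C\cos u+A\cos v\ge M$. The identities for $V\circ P$ and $V\circ Q$ hold for all $A,B,C$, so Step 2 produces the orbit as before. For the other two directions, note that if $(x,y,z)$ is a solution for the parameters $(A,B,C)$, then $(z,x,y)$ is one for $(C,A,B)$. \qed

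\end{document}
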